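\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj}{Conjecture}
\newtheorem*{mainthm}{Theorem}
\numberwithin{equation}{section}

\newcommand{\w}{\varpi}
\newcommand{\e}{\epsilon}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\ov}{\overline}

\title{The Prasad--Takloo-Bighash conjecture in depth zero\\ via lattices over quadratic orders}
\author{Claude}
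\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E/F$ be a separable quadratic extension of non-archimedean local fields. In odd residual characteristic, Chommaux and Matringe established the conjecture of Prasad and Takloo-Bighash on the characters of $\GL_m(E)$ which occur as quotients of a depth-zero cuspidal representation of $\GL_{2m}(F)$. We give a short and purely local proof, in which distinction is decided by elementary arguments on lattices and by Green's character formula. The proof is valid in every residual characteristic, and shows that the multiplicity never exceeds one.
\end{abstract}

\section*{Introduction}

Let $F$ be a non-archimedean local field, $E/F$ a separable quadratic extension with quadratic character $\omega$, and $n=2m\geq 2$. The group $G=\GL_n(F)$ contains $H=\GL_m(E)$. A character $\mu$ of $E^*$ is viewed as a character of $H$ through the determinant, and a representation $\pi$ of $G$ is called $\mu$-distinguished when $\Hom_H(\pi,\mu)\neq 0$. For discrete series of $G$, \cite[Conjecture 1]{PTB} reads as follows.

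\begin{conj}
A discrete series representation $\pi$ of $G$, with central character $\mu^m|_{F^*}$ and Langlands parameter $\phi$, is $\mu$-distinguished if and only if
\begin{enumerate}
\item $\phi$ is symplectic with similitude character $\mu|_{F^*}$, and
\item $\e\big(\tfrac12,\phi\otimes\Ind_{W_E}^{W_F}\mu^{-1}\big)=\omega(-1)^m\mu(-1)^m$.
\end{enumerate}
\end{conj}

The case $n=2$ is due to Tunnell \cite{Tu} and Saito \cite{Sa}. For $\mu=1$ and $F$ of characteristic zero, the cuspidal case is now known for all inner forms of $G$, by work of Xue \cite{X}, S\'echerre \cite{Se} and Matringe \cite{M}. For general $\mu$, Chommaux treated Steinberg representations \cite{C}, and Xue and Yan obtained results in characteristic zero from a relative trace formula \cite{XY}. The work closest to ours is that of Chommaux and Matringe \cite{CM}, who proved the conjecture for depth-zero cuspidal representations in odd residual characteristic. We give a simpler proof of their theorem, in the following form.

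\begin{mainthm}
Let $\pi$ be a depth-zero cuspidal representation of $G$ and $\mu$ any character of $E^*$. Then $\dim\Hom_H(\pi,\mu)\leq 1$, with equality if and only if conditions 1 and 2 hold.
\end{mainthm}

Two parts of this statement go beyond \cite{CM}: residual characteristic $2$, and the multiplicity when $E/F$ is ramified and $\mu$ is not tame.

The proof in \cite{CM} handles tame $\mu$ with the Bruhat--Tits building and an argument of Hakim and Murnaghan \cite{HM}. For other $\mu$, it gets the necessary condition from a study of principal series, globalization theorems and strong multiplicity one. It also quotes Offen's double coset decomposition \cite{O}, two theorems of Prasad on finite groups \cite{P00,P19}, and the theorem of Tunnell and Saito. None of these is used here. We quote only the standard facts listed in Section \ref{sec:prelim}: Green's character formula, the description of depth-zero cuspidal representations and their parameters, and properties of root numbers. We keep from \cite{CM} the plan of expressing both sides of the conjecture through the inducing character, the role of Shalika subgroups in Mackey's formula, and the use of the Fr\"ohlich--Queyrut theorem.

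In Section \ref{sec:finite} we compute the multiplicity of a character of $\GL_m(R)$ in a cuspidal representation of $\GL_{2m}(\mathbb{F}_q)$, for $R=\mathbb{F}_{q^2}$ or $\mathbb{F}_q[j]/(j^2)$. The answers are Prasad's; we derive both from one character sum.

In Section \ref{sec:dist} we read Mackey's formula as a product over $H$-orbits of lattices in $E^m$. Each lattice is a direct sum of orders of $E$. Depth zero bounds the conductors of these orders from below and cuspidality bounds them from above, and the two bounds agree. So at most one orbit contributes, and Section \ref{sec:finite} gives its contribution (Theorem \ref{thm:dist}). This step replaces the building, the double cosets and the global argument.

Section \ref{sec:symp} makes condition 1 explicit. In Section \ref{sec:PTB} we evaluate the root number by a single computation on an \'etale algebra, and deduce the theorem (Corollary \ref{cor:PTB}).

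\section{Preliminary results}\label{sec:prelim}

\subsection{Notation}

For a local field $K$ we write $\O_K$, $\P_K$, $k_K$ and $W_K$ for its ring of integers, maximal ideal, residue field and Weil group. Characters of $K^*$ and of $W_K$ are identified, and $\Ind_{K'}^K$ stands for $\Ind_{W_{K'}}^{W_K}$. The conductor exponent of a character $\xi$ of $K^*$ is $c(\xi)$, and $\xi$ is \emph{tame} if $c(\xi)\leq1$. In that case $\ov\xi$ is the character it induces on $k_K^*$.

We put $k=k_F$, $q=|k|$ and $\alpha=\mu|_{F^*}$, and fix a uniformizer $\w$ of $F$. Let $L\supset L_0$ be the unramified extensions of $F$ of degrees $n$ and $m$, with residue fields $l\supset l_0$. Let $\sigma$ generate $\Gal(L/L_0)$ and $\theta$ generate $\Gal(E/F)$. We realize $G$ and $H$ as the groups of $F$-linear and $E$-linear automorphisms of $V=E^m$. The symbol $[\,\cdot\,]$ equals $1$ if the enclosed assertion is true and $0$ otherwise.

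\subsection{Depth-zero cuspidal representations}

Let $\kappa$ be a field with $Q$ elements. For a unipotent automorphism $u$ of a nonzero $\kappa$-vector space, put
\[
t(u)=\dim_\kappa\ker(u-1)\geq 1,\qquad \gamma_\kappa(u)=(Q;Q)_{t(u)-1},\qquad\text{where } (x;Q)_t=\prod_{i=0}^{t-1}(1-xQ^i).
\]
For a subspace $W$, let $\N_W$ be the group of automorphisms which are trivial on $W$ and on the quotient by $W$. A cuspidal representation of $\GL_a(\kappa)$ has no nonzero $\N_W$-invariant vector or linear form when $0\neq W\neq\kappa^a$.

A character $\ov\chi$ of $l^*$ is \emph{regular} if its conjugates under $\Gal(l/k)$ are distinct. Green \cite{G} attaches to it an irreducible cuspidal representation $\ov\pi$ of $\GL_n(k)$, whose character at an element with Jordan decomposition $su$ is
\begin{equation}\label{eq:green}
\Tr\,\ov\pi(su)=(-1)^{n-1}\sum_z\ov\chi(z)\,\gamma_{k(z)}(u)
\end{equation}
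(see also \cite[Theorem 2.1]{GH}). Here $z$ runs over the elements of $l^*$ which have the same minimal polynomial over $k$ as $s$, and $k^n$ is made a $k(z)$-vector space by letting $z$ act as $s$. This holds over any finite field and in any dimension, even or odd. In particular $\pm\gamma_\kappa$ is the restriction of a cuspidal character of $\GL_a(\kappa)$ to the unipotent elements.

Let $\chi$ be a tame character of $L^*$ with $\ov\chi$ regular. For an $\O_F$-lattice $\Lambda\subset V$, put $\ov\Lambda=\Lambda/\w\Lambda$, and let $\ov\pi_\Lambda$ be the inflation of $\ov\pi$ from $\GL(\ov\Lambda)$ to $\GL(\Lambda)$. Extend $\ov\pi_\Lambda$ to $F^*\GL(\Lambda)$ by $\chi|_{F^*}$ and induce compactly to $G$. The result is a depth-zero cuspidal representation $\pi(\chi)$, and all of them arise in this way. By \cite[Theorem 2]{BH11}, the Langlands parameter of $\pi(\chi)$ is
\[
\phi=\Ind_L^F(\eta\chi),
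\]
where $\eta$ is the unramified character of $L^*$ of order two. We fix $\chi$ from now on. As in \cite{CM}, the relevant condition on $\chi$ is
\begin{equation}\label{eq:star}
\chi|_{L_0^*}=\alpha\circ N_{L_0/F}.\tag{$*$}
\end{equation}
We have $L_0^*=F^*\O_{L_0}^*$ and $N_{L_0/F}(1+\P_{L_0})=1+\P_F$. Hence \eqref{eq:star} holds if and only if $\chi|_{F^*}=\alpha^m$, the character $\alpha$ is tame, and $\ov\chi|_{l_0^*}=\ov\alpha\circ N_{l_0/k}$.

\subsection{Root numbers}

Let $\psi$ be a nontrivial additive character of a local field $K$, and $d(\psi)$ the largest integer $d$ such that $\psi$ is trivial on $\P_K^{-d}$. For a finite separable extension $K'/K$, put $\psi_{K'}=\psi\circ\Tr_{K'/K}$. We abbreviate Langlands' $\e(\frac12,\rho,\psi)$ to $\e(\rho,\psi)$. Properties (E1)--(E3) below are in \cite[\S\S3.4 and 3.6]{T}. Property (E4) is the theorem of Fr\"ohlich and Queyrut \cite[Theorem 3]{FQ}; see also \cite[Th\'eor\`eme 3.2]{D}.
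\begin{enumerate}[label=(E\arabic*)]
\item $\e$ is multiplicative in direct sums, and $\e(\Ind_{K'}^K\rho,\psi)=\e(\rho,\psi_{K'})$ if $\rho$ is virtual of dimension $0$.
\item If $\Phi$ is an unramified representation, $\xi$ a character and $\w_K$ a uniformizer, then
\[\e(\Phi\otimes\xi,\psi)=\det\Phi(\w_K)^{c(\xi)+d(\psi)}\,\e(\xi,\psi)^{\dim\Phi}.\]
\item $\e(1,\psi)=1$, and $\e(\xi,\psi)\,\e(\xi^{-1},\psi)=\xi(-1)$ for every character $\xi$.
\item If $K'/K$ is separable quadratic, $\xi$ is a character of $K'^*/K^*$ and $v\in K'^*$ has trace zero, then $\e(\xi,\psi_{K'})=\xi(v)$.
\end{enumerate}

\section{Distinction over the residue field}\label{sec:finite}

Let $\kappa$ be a field with $Q$ elements. The $q$-binomial theorem says that, for a $\kappa$-vector space $Y$,
\begin{equation}\label{eq:binom}
(x;Q)_{\dim Y}=\sum_{W\subset Y}(-x)^{\dim W}Q^{\binom{\dim W}{2}},
\end{equation}
where $W$ runs over all subspaces. For $a\geq 1$, the formula for the order of $G_a=\GL_a(\kappa)$ can be written
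\begin{equation}\label{eq:order}
\frac{(-1)^aQ^{\binom a2}(Q;Q)_{a-1}}{|G_a|}=\frac{1}{1-Q^a}.
\end{equation}

\begin{lemma}\label{lem:sums}
Let $P(y)=\sum_{i=0}^a p_iy^i$ be a polynomial with $P(1)=0$. Summing over the unipotent elements $u$ of $G_a$, we have
\[
\frac1{|G_a|}\sum_u\gamma_\kappa(u)\,(x;Q)_{t(u)}=\frac{1-x^a}{Q^a-1},
\qquad
\frac1{|G_a|}\sum_u\gamma_\kappa(u)\,P(Q^{t(u)})=p_a\,(Q;Q)_{a-1}.
\]
\end{lemma}

\begin{proof}
For a subspace $W\subset\kappa^a$, let $\Gamma(W)$ be the sum of $\gamma_\kappa(u)$ over the unipotent $u$ which fix $W$ pointwise. These $u$ form a union of cosets of $\N_W$. By cuspidality, $\Gamma(W)=0$ unless $W=0$ or $W=\kappa^a$. Clearly $\Gamma(\kappa^a)=(Q;Q)_{a-1}$.

Apply \eqref{eq:binom} to $Y=\ker(u-1)$. By \eqref{eq:order}, the first average equals $\Gamma(0)/|G_a|+x^a/(1-Q^a)$. It vanishes at $x=1$, which determines $\Gamma(0)$ and gives the first formula.

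Next, $Q^{it(u)}$ counts the $i$-tuples of vectors fixed by $u$. So $\sum_u\gamma_\kappa(u)Q^{it(u)}$ is the sum of $\Gamma(\mathrm{span}(v_1,\dots,v_i))$ over all $i$-tuples. This is $\Gamma(0)$ for $i<a$, and $\Gamma(0)+|G_a|(Q;Q)_{a-1}$ for $i=a$. The second formula follows, since $\sum_i p_i=0$.
\end{proof}

Now let $R$ be either a quadratic field extension of $k$, or the algebra $k[j]$ with $j^2=0$. In the second case $\GL_m(R)\subset\GL_n(k)$ is the Shalika subgroup. A $k$-embedding $\iota:R\to l$ makes $l$ an $R$-algebra $l_\iota$, with norm map $N_\iota:l^*\to R^*$. There are two embeddings in the first case and none in the second.

For $R=k[j]$ the next result follows from \cite[Theorem 1]{P00}, whose proof also starts from \eqref{eq:green}. For $R$ a field and $m\geq2$, it was obtained in \cite{P19} by Shintani base change.

\begin{prop}\label{prop:finite}
Let $\nu$ be a character of $R^*$. If $R=k[j]$, assume that $\nu$ is nontrivial on $1+kj$. Then
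\[
\dim\Hom_{\GL_m(R)}(\ov\pi,\nu\circ\det)=\big[\,\ov\chi|_{l_0^*}=\nu\circ N_{l_0/k}\,\big]-\sum_\iota\big[\,\ov\chi=\nu\circ N_\iota\,\big].
\]
\end{prop}

\begin{proof}
The dimension is the average of $\Tr\,\ov\pi(h)\,\nu^{-1}(\det_Rh)$ over $h\in\GL_m(R)$. The Jordan components $s$ and $u$ of $h$ are powers of $h$, so they lie in $\GL_m(R)$.

For $z\in l^*$, put $\kappa=k(z)$, $Q=|\kappa|$ and $B=\kappa\otimes_kR$. The conjugacy classes of elements $s\in\GL_m(R)$ with the same minimal polynomial over $k$ as $z$ correspond to the isomorphism classes of $B$-modules $X$ which are free of rank $m$ over $R$. The centralizer of $s$ is $\Aut_B(X)$. As $n$ is even, \eqref{eq:green} shows that the dimension is
\begin{equation}\label{eq:dim}
-\sum_{z\in l^*}\ov\chi(z)\sum_X\nu^{-1}({\det}_R(z|X))\,S(X),
\qquad
S(X)=\frac1{|\Aut_B(X)|}\sum_u\gamma_\kappa(u)\,\nu^{-1}({\det}_Ru),
\end{equation}
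where $u$ runs over the unipotent elements of $\Aut_B(X)$. We claim that
\begin{equation}\label{eq:claim}
S(X)=\frac{\sum_\iota[X\simeq l_\iota]}{q^n-1}-\frac{[X\text{ is free over }B]}{q^m-1}.
\end{equation}
A free module $X=B^a$ occurs exactly when $[\kappa:k]$ divides $m$, that is, when $z\in l_0$. Then $Q^a=q^m$, $X\simeq l_0\otimes_kR$ and $\det_R(z|X)=N_{l_0/k}(z)$. Also $\det_R(z|l_\iota)=N_\iota(z)$. Substituting \eqref{eq:claim} in \eqref{eq:dim} therefore gives the proposition, by orthogonality of characters of $l_0^*$ and of $l^*$.

We check \eqref{eq:claim} for the three possible algebras $B$. In the first two cases $R$ is a field, so $\det_Ru=1$.

\emph{Case 1: $B$ is a field.} Then $X=B^a$, and it is isomorphic to both modules $l_\iota$. If $t=\dim_B\ker(u-1)$, then
\[\gamma_\kappa(u)=(Q;Q)_{2t-1}=\gamma_B(u)\,(Q;Q^2)_t.\]
The first formula of Lemma \ref{lem:sums}, over $B$ and with $x=Q$, gives
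\[S(X)=\frac{1-Q^a}{Q^{2a}-1}=\frac2{q^n-1}-\frac1{q^m-1}.\]

\emph{Case 2: $B\simeq\kappa\times\kappa$.} Then $X=\kappa^a\times\kappa^b$ with $Q^{a+b}=q^n$, and the $l_\iota$ are the two modules with $ab=0$. By symmetry assume $a\geq b$. If $b=0$, the first formula with $x=0$ gives $S(X)=1/(q^n-1)$. If $b>0$, then for $u=(u_1,u_2)$ we have
\[\gamma_\kappa(u)=\gamma_\kappa(u_1)\,P(Q^{t(u_1)}),\qquad P(y)=(y;Q)_{t(u_2)}.\]
Here $P(1)=0$ and $\deg P=t(u_2)\leq b\leq a$. By the second formula, the sum over $u_1$ vanishes unless $b=a$ and $u_2=1$, in which case $p_a=(-1)^aQ^{\binom a2}$. Thus $S(X)=0$ if $a>b$, and $S(X)=1/(1-q^m)$ if $a=b$, by \eqref{eq:order}.

\emph{Case 3: $B=\kappa[j]$ with $j^2=0$.} Since $X$ is free over $R$, the kernel and the image of $j$ on $X$ coincide, so $X=B^a$. For $y\in\Mat_a(\kappa)$ we have $\nu^{-1}(\det_R(1+jy))=\psi_0(\Tr\,y)$, with $\psi_0$ a nontrivial additive character of $\kappa$. Note that
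\begin{equation}\label{eq:orth}
\sum_{y:\;yW=0}\psi_0(\Tr\,y)=0\qquad\text{for every subspace }W\neq\kappa^a.
\end{equation}
Let $u_0$ be the reduction of $u$ modulo $j$, and $W=\ker(u_0-1)$. If $yW=0$, then $u(1+jy)$ is unipotent and has the same fixed vectors as $u$, because a vector fixed by either of them reduces into $W$. By \eqref{eq:orth}, the terms of $S(X)$ with $u_0\neq1$ cancel. For $u=1+jy$ we have $t(u)=a+\dim\ker y$, so
\[\gamma_\kappa(u)=(Q;Q)_{a-1}\,(Q^a;Q)_{\dim\ker y}.\]
Expand the last factor by \eqref{eq:binom} and sum over $y$. By \eqref{eq:orth}, only $W=\kappa^a$ survives, and the sum is $(Q;Q)_{a-1}(-Q^a)^aQ^{\binom a2}$. As $|\Aut_B(X)|=Q^{a^2}|G_a|$, formula \eqref{eq:order} gives $S(X)=1/(1-q^m)$.
\end{proof}

\section{Distinction of depth-zero cuspidal representations}\label{sec:dist}

\subsection{Lattices and orders}

Write $\O_E=\O_F[\delta]$, with $\delta$ a uniformizer if $E/F$ is ramified. For $r\geq0$ put
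\[
j_r=\w^r\delta,\qquad \O_r=\O_F+\O_Fj_r,\qquad U_r=1+\w\O_r,\qquad R_r=\O_r/\w\O_r.
\]
The rings $\O_0\supset\O_1\supset\cdots$ are all the $\O_F$-orders of $E$, and $R_r^*=\O_r^*/U_r$. If $r=0$ and $E/F$ is unramified, then $R_r=k_E$. In every other case the trace and norm of $j_r$ lie in $\P_F$, so $R_r=k[j_r]$ with $j_r^2=0$.

The following lemma is classical \cite{BF,Ba}. We include a proof.

\begin{lemma}\label{lem:lattices}
Every $\O_F$-lattice $\Lambda$ of $V$ has the form $\O_{r_1}e_1\oplus\dots\oplus\O_{r_m}e_m$, with $(e_i)$ an $E$-basis of $V$ and $r_1\geq\dots\geq r_m\geq0$.
\end{lemma}

\begin{proof}
The ring $\{x\in E:x\Lambda\subset\Lambda\}$ is an order $\O_r$, and $R_r$ acts faithfully on $\ov\Lambda$. So $j=j_r$ is not a scalar on $\ov\Lambda$, and there is $e_1\in\Lambda$ such that $e_1$ and $je_1$ are independent in $\ov\Lambda$. Choose an $F$-linear form $f$ on $V$ with $f(\Lambda)\subset\O_F$, $f(e_1)=0$ and $f(je_1)=1$. Put
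\[\ell(x)=f(jx)-\theta(j)f(x).\]
The quadratic equation of $j$ gives $\ell(jx)=j\ell(x)$, so $\ell$ is $E$-linear. Moreover $\ell(\Lambda)\subset\O_r$ and $\ell(e_1)=1$. Hence $\Lambda=\O_re_1\oplus(\Lambda\cap\ker\ell)$. The second summand is an $\O_r$-stable lattice of $\ker\ell$, and we conclude by induction on $m$.
\end{proof}

\subsection{At most one orbit contributes}

Put $H_\Lambda=H\cap\GL(\Lambda)$. Since $F^*\subset H$, the double cosets $H\backslash G/F^*\GL(\Lambda)$ correspond to the $H$-orbits of lattices in $V$. If $\chi|_{F^*}=\alpha^m$, Mackey's formula and Frobenius reciprocity for compact induction from an open subgroup give
\begin{equation}\label{eq:mackey}
\Hom_H(\pi(\chi),\mu)\simeq\prod_{\Lambda\bmod H}\Hom_{H_\Lambda}(\ov\pi_\Lambda,\mu).
\end{equation}
For unramified $E/F$, constraints similar to the next ones are derived in \cite{CM} from Offen's representatives. The use of cuspidality in (b) is in the spirit of \cite[Proposition 5.20]{HM}.

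\begin{lemma}\label{lem:orbit}
Let $\Lambda$ be as in Lemma \ref{lem:lattices}, put $r=r_1$, and assume that $\Hom_{H_\Lambda}(\ov\pi_\Lambda,\mu)\neq0$. Then:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\mu$ is trivial on $U_{r_m}$;
\item if $R_r$ is not a field, $\mu$ is nontrivial on $1+j_r\O_r$;
\item $r_1=\dots=r_m$, and this is the least integer $s\geq0$ such that $\mu(U_s)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in U_{r_m}$, the element $\mathrm{diag}(1,\dots,1,x)$ lies in $H_\Lambda$ and acts trivially on $\ov\Lambda$. Hence $\mu(x)=1$.

(b) Put $j=j_r$. Let $a$ be the number of indices $i$ with $r_i=r$, and write $\Lambda=\Lambda'\oplus\Lambda''$, where $\Lambda'$ is the sum of the first $a$ summands. Let $W$ be the image of $j\Lambda'+\Lambda''$ in $\ov\Lambda$. It is nonzero, and the images of $e_1,\dots,e_a$ form a basis of $\ov\Lambda/W$. We have $jW=0$, because $j^2\in\w\O_r$ and $j\Lambda''\subset\w\Lambda''$.

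Given $w_1,\dots,w_a\in j\Lambda'+\Lambda''$, define an $E$-linear map $h$ by
\[h(e_i)=e_i+w_i\quad(i\leq a),\qquad h(e_i)=e_i\quad(i>a).\]
It maps $\Lambda$ into itself, since $\Lambda$ is an $\O_r$-module. On $\ov\Lambda$ it fixes $W$ pointwise, since $jW=0$. So it induces an element of $\N_W$, and in particular $h\in H_\Lambda$. Every element of $\N_W$ arises in this way. The matrix of $h$ is block triangular, with diagonal blocks $1+jy$ and $1$, where $y\in\Mat_a(\O_r)$. Thus $\det_Eh\in1+j\O_r$. If $\mu$ were trivial on $1+j\O_r$, a nonzero element of $\Hom_{H_\Lambda}(\ov\pi_\Lambda,\mu)$ would be $\N_W$-invariant. This contradicts cuspidality.

(c) If $r=0$, this follows from (a). If $r\geq1$, then $1+j_r\O_r\subset U_{r-1}$, so $\mu$ is nontrivial on $U_{r-1}$ by (b). The groups $U_s$ decrease with $s$, so (a) forces $r_m\geq r$.
\end{proof}

\subsection{Characterization of distinction}

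When $E/F$ is unramified, an $F$-embedding $\iota:E\to L$ gives a norm map $N_\iota:L^*\to E^*$, which lifts the map of the same name in Section \ref{sec:finite}. Call the pair $(\chi,\mu)$ \emph{exceptional} if $\mu$ is tame and
\begin{itemize}
\item either $E/F$ is ramified,
\item or $E/F$ is unramified and $\ov\chi=\ov\mu\circ N_\iota$ for some $\iota$.
\end{itemize}
Since $\ov\chi$ is regular, the second possibility occurs only when $n=2$, and then for only one $\iota$.

\begin{thm}\label{thm:dist}
The space $\Hom_H(\pi(\chi),\mu)$ has dimension one if \eqref{eq:star} holds and $(\chi,\mu)$ is not exceptional. Otherwise it is zero.
\end{thm}

\begin{proof}
Distinction forces $\chi|_{F^*}=\alpha^m$, by comparison of central characters. It also forces $\alpha$ to be tame, by \eqref{eq:mackey} and Lemma \ref{lem:orbit}(a), since every $U_s$ contains $1+\P_F$. Condition \eqref{eq:star} implies these two properties as well, so we may assume them. Then \eqref{eq:star} is equivalent to $\ov\chi|_{l_0^*}=\ov\alpha\circ N_{l_0/k}$.

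As $U_s=(1+\P_F)(1+\w^{s+1}\O_E)$, there is a least $r\geq0$ with $\mu(U_r)=1$. Let $\nu$ be the character of $R_r^*$ induced by $\mu$; it restricts to $\ov\alpha$ on $k^*$. By Lemmas \ref{lem:lattices} and \ref{lem:orbit}(c), only the orbit of $\Lambda=\O_r^m$ can contribute to \eqref{eq:mackey}. Its stabilizer $\GL_m(\O_r)$ maps onto $\GL_m(R_r)$, so
\[
\Hom_H(\pi(\chi),\mu)\simeq\Hom_{\GL_m(R_r)}(\ov\pi,\nu\circ\det).
\]
If $\mu$ is tame, then $r=0$. For unramified $E/F$ we apply Proposition \ref{prop:finite} with $R=k_E$. For ramified $E/F$ the space is zero by Lemma \ref{lem:orbit}(b), because $1+j_0\O_0=1+\P_E$.

If $\mu$ is not tame, then $r\geq1$ or $E/F$ is ramified, so $R_r$ is not a field. The preimage of $1+kj_r$ in $\O_r^*$ is $U_{r-1}$ if $r\geq1$, and $1+\P_E$ if $r=0$. In both cases $\mu$ is nontrivial on it, and Proposition \ref{prop:finite} applies again.
\end{proof}

\section{Symplectic Langlands parameters}\label{sec:symp}

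We say that $\phi$ is \emph{$\alpha$-symplectic} if it carries a nondegenerate alternating form $\beta$ with $\beta(wx,wy)=\alpha(w)\beta(x,y)$ for all $w\in W_F$. This is condition 1 of the conjecture. For $n\geq4$ the next criterion is in \cite{CM}, where it is also reduced to dimension two.

\begin{prop}\label{prop:symp}
The parameter $\phi=\Ind_L^F(\eta\chi)$ is $\alpha$-symplectic if and only if \eqref{eq:star} holds.
\end{prop}

\begin{proof}
The space of $\phi$ is a direct sum of lines $D_g$, for $g\in\Gal(L/F)$. The group $W_L$ acts on them by distinct characters, and $W_F$ permutes them by translating the index. The plane $\phi_0=D_1\oplus D_\sigma$ is the representation $\Ind_L^{L_0}(\eta\chi)$ of $W_{L_0}$. By \cite[29.2]{BH06},
\[\det\phi_0=\eta|_{L_0^*}\cdot(\eta\chi)|_{L_0^*}=\chi|_{L_0^*}.\]
So \eqref{eq:star} says that $W_{L_0}$ multiplies a nonzero alternating form $\beta_0$ on $\phi_0$ by $\alpha$.

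If this holds, make the planes $w\phi_0$, for $w\in W_F/W_{L_0}$, mutually orthogonal, and put $\beta(wx,wy)=\alpha(w)\beta_0(x,y)$. This defines the required form.

Conversely, let $\beta$ be given. If $\beta(D_1,D_g)\neq0$, the characters of $D_1$ and $D_g$ have product $\alpha|_{W_L}$. So there is exactly one such $g$, and $g\neq1$ because $\beta$ is alternating. Translating by $g^{-1}$ gives $\beta(D_{g^{-1}},D_1)\neq0$, whence $g^{-1}=g$ and $g=\sigma$. Thus $\beta$ restricts to a nonzero form on $\phi_0$, and \eqref{eq:star} holds.
\end{proof}

\section{The Prasad and Takloo-Bighash conjecture}\label{sec:PTB}

Let $M=L\otimes_FE=\prod_iM_i$. It is a field if $E/F$ is ramified, and a product of two copies of $L$ otherwise. Consider the character
\[
\xi=(\chi\circ N_{M/L})\cdot(\mu\circ N_{M/E})^{-1}
\]
of $M^*$. Write $\xi_i$ for its components, and put $c(\xi)=\sum_ic(\xi_i)$. Each $M_i/L$ has residue degree one, so $\eta_i=\eta\circ N_{M_i/L}$ is the unramified character of $M_i^*$ of order two. Mackey's tensor product formula gives
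\begin{equation}\label{eq:tensor}
\phi\otimes\Ind_E^F\mu^{-1}=\bigoplus_i\Ind_{M_i}^F(\eta_i\xi_i),
\qquad
\Ind_L^F\eta\otimes(1\oplus\omega)=\bigoplus_i\Ind_{M_i}^F\eta_i.
\end{equation}

\begin{thm}\label{thm:eps}
Assume \eqref{eq:star}. For every nontrivial additive character $\psi$ of $F$,
\[
\e(\phi\otimes\Ind_E^F\mu^{-1},\psi)=(-1)^{c(\xi)}\,\omega(-1)^m\mu(-1)^m.
\]
Moreover, $c(\xi)$ is odd if and only if $(\chi,\mu)$ is exceptional.
\end{thm}

\begin{proof}
The representation $\Ind_L^F\eta$ is unramified, and Frobenius acts on it with characteristic polynomial $T^n+1$. Its determinant is therefore trivial. By (E2) and (E3), the second representation in \eqref{eq:tensor} has root number $\e(\omega,\psi)^n=\omega(-1)^m$. Applying (E1) to each $\eta_i\xi_i-\eta_i$, and then (E2), we get
\begin{equation}\label{eq:eps}
\frac{\e(\phi\otimes\Ind_E^F\mu^{-1},\psi)}{\omega(-1)^m}
=\prod_i\frac{\e(\eta_i\xi_i,\psi_{M_i})}{\e(\eta_i,\psi_{M_i})}
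=(-1)^{c(\xi)}\prod_i\e(\xi_i,\psi_{M_i}).
\end{equation}

Let $\sigma$ and $\theta$ act on $M$ through the two tensor factors, and put $\tau=\sigma\theta$. If $x\in M^*$ is fixed by $\tau$, then $y=x\,\theta(x)=x\,\sigma(x)$ lies in $L_0$. We have $N_{M/L}(x)=y$ and $N_{M/E}(x)=N_{L_0/F}(y)$, so $\xi(x)=1$ by \eqref{eq:star}. On the other hand, for $x\in L^*$, condition \eqref{eq:star} gives
\begin{equation}\label{eq:xiL}
\xi(x)=\chi(x)^2\alpha(N_{L/F}(x))^{-1}=\chi(x)/\chi(\sigma x).
\end{equation}

Choose $v\in L^*$ with $\sigma v=-v$. We claim that the last product in \eqref{eq:eps} equals $\xi(v)$. If $\tau$ preserves each $M_i$, it acts nontrivially on each, since it extends $\sigma$. The claim is then (E4) for the extensions $M_i/M_i^\tau$. Otherwise, identify $M_2$ with $M_1$ through $\tau$. Then $\xi=(\xi_1,\xi_1^{-1})$ and $v=(v_1,-v_1)$, and the claim is (E3). By \eqref{eq:xiL} we have $\xi(v)=\chi(-1)=\mu(-1)^m$, which proves the formula.

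It remains to find the parity of $c(\xi)$. Each $M_i/E$ is unramified, so $\mu\circ N_{M_i/E}$ has conductor $c(\mu)$, while $\chi\circ N_{M_i/L}$ is tame.

Suppose that $\mu$ is not tame. Then $c(\xi_i)=c(\mu)$. If $E/F$ is unramified, $c(\xi)=2c(\mu)$ is even. If $E/F$ is ramified, $c(\xi)=c(\mu)$ is even too, because $\alpha$ is tame and $1+\P_E^{2s}=(1+\P_F^s)(1+\P_E^{2s+1})$ for $s\geq1$.

Suppose that $\mu$ is tame, so that each $\xi_i$ is tame. If $E/F$ is ramified, then $\xi$ is nontrivial on $\O_L^*$ by \eqref{eq:xiL} and regularity, so $c(\xi)=1$. If $E/F$ is unramified, the $\xi_i$ are the two characters $\chi\cdot(\mu\circ N_\iota)^{-1}$. Hence $c(\xi)=2-\sum_\iota[\,\ov\chi=\ov\mu\circ N_\iota\,]$, which is $1$ for an exceptional pair and $2$ otherwise.
\end{proof}

\begin{cor}\label{cor:PTB}
Let $\pi$ be a depth-zero cuspidal representation of $\GL_{2m}(F)$ with parameter $\phi$, and let $\mu$ be a character of $E^*$. Then $\dim\Hom_{\GL_m(E)}(\pi,\mu)\leq1$, with equality if and only if
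\begin{enumerate}
\item $\phi$ is $\mu|_{F^*}$-symplectic, and
\item $\e(\frac12,\phi\otimes\Ind_{W_E}^{W_F}\mu^{-1},\psi)=\omega(-1)^m\mu(-1)^m$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\pi=\pi(\chi)$. By Proposition \ref{prop:symp}, condition 1 is \eqref{eq:star}. When it holds, Theorem \ref{thm:eps} shows that condition 2 means that $(\chi,\mu)$ is not exceptional. Now apply Theorem \ref{thm:dist}.
\end{proof}

\end{document}
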